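\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Information Intermediaries Who Move First:\\ Buyer-Optimal Learning in Monopolistic Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a market in which an intermediary commits to what a consumer will learn about his valuation, and a monopolist then designs a menu of qualities. The intermediary values consumer surplus and may also value quality or profit. For every smooth prior and smooth strictly convex cost, we prove that each signal maximizing consumer surplus, total surplus, or a mixture of the two reveals an interval of high valuations perfectly. If the intermediary is biased toward quality and marginal cost is convex, the menu has either one item or a continuum of items. Under a regularity condition we determine the shape of every optimal outcome with more than one item: exclusion, finitely many grades, a range blurred according to an explicit differential equation, and revelation at the top. We solve the uniform-quadratic case in closed form. There, consumer surplus exceeds its full-information level by 39 percent.
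\end{abstract}

\section{Introduction}

Consumers who choose among versions of a product often depend on someone else to tell them what quality is worth to them. Testing agencies, review sites and labeling schemes do this job. Their methods can stay fixed for years while product lines and prices are revised, so a seller designs her menu knowing how well informed her customers will be. An intermediary who cares about consumers should anticipate this. A more precise test improves the match between consumers and products, but it also changes what is offered and at what price.

In this paper, we ask what such an intermediary should disclose. We take the model of \citet{KL} and reverse the order of moves, a problem that they leave open. The intermediary (he) first commits to a signal about the valuation of the buyer (he). The seller (she) observes the signal's design, but not its realization, and posts a menu as in \citet{MR}. An unbiased intermediary then faces the buyer-optimal learning problem of \citet{RS}, with a seller who can screen.

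Screening changes the nature of that problem. With one costless good, a signal is optimal if it minimizes profit while keeping trade efficient. With a menu, the signal determines a whole schedule of distortions, and this reduction is not available. The intermediary's payoff also depends on the seller's ironing and exclusion decisions, so his problem is not a linear persuasion problem.

Our main result holds for every smooth prior and every smooth strictly convex cost. An intermediary who maximizes consumer surplus, total surplus, or a mixture of the two always reveals an interval of top valuations perfectly. He must therefore induce a continuum of products. By comparison, the signal constructed by \citet{RS} has an atom at its highest posterior, and the signal that a screening seller would choose has finitely many realizations \citep{BHM}. When marginal cost is convex, the result extends to an intermediary with any bias toward quality, as a dichotomy: either the seller offers a single item, or top valuations are revealed. A finite menu with two or more items never arises.

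We then describe the rest of the signal. Under a regularity condition, the market splits into at most four ordered segments. The lowest valuations are excluded. The next are served by finitely many grades. The next receive a noisy signal and a continuum of products, governed by one differential equation. The highest are revealed. In the uniform-quadratic environment we find the globally optimal outcome and prove that it is unique. Relative to full information, it raises consumer surplus by 39 percent and total surplus by 9 percent, and it raises the share of consumers served from 50 to 84 percent.

\subsection*{Related Literature}

\citet{RS} introduced buyer-optimal learning. \citet{DR} extend it to several goods and \citet{KZ} to interdependent values. In \citet{BHM} the screening seller chooses the signal herself. In \citet{KL} and \citet{MRa} information is chosen after the menu is posted.

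The closest work is \citet{K}. Following \citet{CS}, he lets a designer choose the distribution of valuations that a screening seller faces, with no prior to respect, and he finds an atom at the highest type. He also reports on a companion paper with our order of moves. For a binary prior, it obtains an upper separating region, a top atom, and possibly exclusion. We know that paper only through this report, and we have not been able to consult a working paper by \citet{Y} on buyer-optimal information with a nonlinear technology. We therefore cannot rule out overlap with these two papers when the intermediary has no bias toward quality.

We borrow several tools. Like \citet{K}, we describe outcomes by their virtual values in quantile space, building on \citet{My}. Our upper bounds combine the price functions of \citet{DM} with the majorization constraint on inverse hazard rates in \citet{BHW}. The idea of merging adjacent items to prove finiteness comes from \citet{BHM}.

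\subsection*{Organization of the Paper}

Section 2 sets out the model and Section 3 reformulates it. Section 4 asks when a single item is sold. Section 5 contains the main results. Section 6 solves the uniform-quadratic environment. Section 7 compares the two orders of moves, and Section 8 concludes. Proofs are in the Appendix.

\section{Model}

The buyer's valuation $\theta\in[0,1]$ has distribution $F$ and mean $m$. The density $f$ is positive and $C^2$ on $[0,1]$. If he buys quality $q\ge0$ at price $t$, he gets $\theta q-t$ and the seller gets $t-c(q)$. He can always choose $(0,0)$, and he breaks ties in the seller's favor.

The cost $c$ is $C^1$ on $[0,\infty)$ and $C^4$ on $(0,\infty)$. We assume that $c(0)=c'(0)=0$, that $c''>0$ on $(0,\infty)$, that $c'$ eventually exceeds one, and that $c'/c''$ is bounded near zero. All costs $q^n/n$ with $n>1$ qualify. Let
\[
Q=(c')^{-1},\qquad k(y)=yQ(y)-c(Q(y)).
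\]
Then $k'=Q$, and $yQ'(y)$ is bounded near zero. Moreover, $Q$ is concave if and only if $c'''\ge0$.

The intermediary's payoff is
\[
(\theta+b)q-t+\lambda\,[t-c(q)],\qquad b\ge0,\quad \lambda\in[0,1].
\]
With $\lambda=0$ he is the intermediary of \citet{KL}, with bias $b$. With $b=0$ he maximizes consumer surplus ($\lambda=0$), total surplus ($\lambda=1$), or a mixture. \emph{Throughout, we assume that $b=0$ or $c'''\ge0$.}

The timing is as follows. The intermediary publicly commits to a signal about $\theta$. The seller posts a profit-maximizing menu, with no restriction on its size. The buyer privately observes the signal's realization and picks an item.

Only the distribution $G$ of the buyer's posterior mean matters. Write $\theta(u)=F^{-1}(u)$, and let $w(u)$, $u\in[0,1)$, be the right-continuous quantile function of $G$. Some signal induces $w$ if and only if $G$ is a mean-preserving contraction of $F$, that is,
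\begin{equation}\label{feas}
I(u):=\int_0^u\big(w(r)-\theta(r)\big)\,dr\ge0\ \text{ for all }u,\qquad I(1)=0 .
\end{equation}
We call such a $w$ \emph{feasible}. If $I(v)=0$, the posteriors above quantile $v$ come exactly from the valuations above $\theta(v)$. If in addition $w=\theta$ on $[v,1)$, those valuations are perfectly revealed. The words increasing and decreasing are meant weakly.

\section{Preliminary Analysis}

\subsection{Existence of the Optimum}

The seller's optimal allocation is unique and depends continuously on the signal. This gives our first result.

\begin{proposition}\label{p:exist}
The intermediary's problem has a solution.
\end{proposition}

\subsection{Reformulating the Intermediary's Problem}

We describe the seller's response by the marginal cost $\phi(u)$ of the quality sold to quantile $u$. This is the positive part of the ironed virtual value.

\begin{definition}
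Let $\phi,w:[0,1)\to[0,\infty)$ be bounded, increasing and right-continuous. Set $\phi(0-)=0$ and
\[
z(u)=\frac1{1-u}\int_u^1\phi(r)\,dr .
\]
The pair $(\phi,w)$ is \emph{consistent} if $w\le z$, with equality on $\supp d\phi$. It is an \emph{outcome} if it is consistent and $w$ is feasible.
\end{definition}

\begin{lemma}\label{l:seller}
For every feasible $w$ there is exactly one outcome $(\phi,w)$, and $\phi\le w$. The seller's optimal allocation is $q=Q(\phi)$, her profit is $\int_0^1k(\phi)\,du$, and the intermediary's payoff is
\[
J(\phi,w)=\int_0^1\ell(w,\phi)\,du,\qquad \ell(y,\phi):=(y+b-\phi)Q(\phi)+\lambda k(\phi).
\]
\end{lemma}

Thus the intermediary maximizes $J$ over outcomes. The mass of excluded buyers is $a:=\min\supp d\phi$. An outcome has a \emph{single item} if $\phi$ is constant on $[a,1)$. In that case $w=\phi$ on $[a,1)$, and the buyer earns no rent. We will often use the marginal loss from a higher virtual value,
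\[
\mu(y,\phi):=-\frac{\partial\ell}{\partial\phi}=(1-\lambda)Q(\phi)-(y+b-\phi)Q'(\phi).
\]

\subsection{Benchmark: Full Revelation}

Let $h_F=(1-F)/f$ and $\phi_F(y)=y-h_F(y)$. If $\phi_F$ is increasing and the buyer learns $\theta$, the seller offers the Mussa--Rosen qualities $Q(\max\{\phi_F,0\})$. Where $\phi_F>0$, define
\[
\mu_F(y)=\mu(y,\phi_F(y)),\qquad \pi_F(y)=Q(\phi_F(y))-h_F(y)\mu_F'(y).
\]
The function $\pi_F$ will be the slope of the price function on any range of revealed valuations.

\section{Highly Biased Intermediary}

Information leads the seller to distort quality. An intermediary who cares enough about quality therefore provides none.

\begin{proposition}\label{p:high}
Let $\lambda=0$, $c'''\ge0$ and $b>Q(1)/Q'(m)$. The unique optimal outcome has no information and the single item $Q(m)$.
\end{proposition}

With a smaller bias, he gains by telling a small group of buyers that their valuation is high. The seller adds a product for them and leaves them a rent.

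\begin{proposition}\label{p:single}
If $b=0$ or $b<(1-\lambda)m$, no optimal outcome has a single item.
\end{proposition}

\section{Low Bias}

\subsection{Revelation at the Top}

Our main result shows that once the intermediary wants more than one item, he wants a continuum. It needs no monotonicity of the prior's hazard rate or virtual value.

\begin{proposition}\label{p:main}
Every optimal outcome either has a single item or perfectly reveals all valuations above some threshold $\theta(x)<1$. In the second case these valuations receive the qualities $Q(\phi_F(\theta))$, and the menu contains a continuum of items. The second case holds whenever $b=0$ or $b<(1-\lambda)m$.
\end{proposition}

In particular, no signal with finitely many realizations maximizes consumer surplus or total surplus. Since the seller's preferred signal is finite \citep{BHM}, it maximizes neither.

The proof compares the quality $q(u)$, which is the direct gain from raising the posterior at quantile $u$, with the shadow price $\pi(u)$ of doing so. Where $\pi<q$, the intermediary raises posteriors as far as the seller's incentives allow. Such a stretch must end at a point, which we call an anchor, where the posterior meets the true valuation and constraint \eqref{feas} binds. If $\pi\ge q$ all the way to the top, he would gain by raising middle qualities at the expense of the highest ones. Hence there are anchors arbitrarily close to the top. Above such an anchor, a price function certifies that revelation is the only optimal continuation.

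\subsection{The Shape of the Optimal Signal}

To describe the lower part of the market, we impose a condition on primitives.

\begin{assumption}\label{a:reg}
We have $c'''\ge0$ and $h_F'<0$, and $\pi_F$ is strictly increasing where $\phi_F>0$.
\end{assumption}

\begin{example}
With cost $q^2/2$,
\[
\pi_F=\phi_F-h_F\,[1-\lambda-(2-\lambda)h_F'] .
\]
Assumption \ref{a:reg} then holds for all $b$ and $\lambda$ if $h_F'<0$ and $h_F$ is convex. It also holds for every density $f\propto e^{-r\theta}$, where $\pi_F'=1+2(2-\lambda)e^{-2r(1-\theta)}$. With a uniform prior it holds for all costs $q^n/n$ with $n\ge2$, because $\mu_F$ is then increasing and concave.
\end{example}

\begin{proposition}\label{p:shape}
Under Assumption \ref{a:reg}, let $(\phi,w)$ be an optimal outcome with more than one item. There are quantiles $a\le\gamma\le x<1$, with $a<x$, such that the following hold.
\begin{itemize}
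\item[(i)] \emph{Exclusion.} The excluded buyers are exactly those with $\theta<\theta(a)$, and $\phi(a)>0$.
\item[(ii)] \emph{Grades.} Finitely many qualities are sold on $[a,\gamma)$.
\item[(iii)] \emph{Blurring.} On $(\gamma,x)$ we have $I>0$, and $\phi$ is continuous and strictly increasing. On the corresponding posteriors $y$, $G$ has a density $g$, and for some constant $\pi$,
\begin{equation}\label{ode}
\phi(y)=y-\frac{1-G(y)}{g(y)},\qquad (y-\phi(y))\,\frac{d}{dy}\mu(y,\phi(y))=Q(\phi(y))-\pi>0 .
\end{equation}
If $\gamma<x$, then $\phi$ is continuous at $x$.
\item[(iv)] \emph{Revelation.} All valuations above $\theta(x)$ are revealed and receive their Mussa--Rosen qualities.
\end{itemize}
\end{proposition}

Either of the segments (ii) and (iii) may be empty, but not both. Full revelation is therefore never optimal, even for an intermediary who shares the buyer's preferences. The order of the segments is also fixed: any discrete products lie below the continuum.

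\section{The Uniform-Quadratic Environment}

Let $F$ be uniform, $c(q)=q^2/2$ and $b=\lambda=0$. Then \eqref{ode} becomes a linear equation in the logarithm of $1-G$. For an angle $S$, put
\[
B=\frac{e^{4S}-1-4e^{2S}+4e^{S}\cos S}{2\,(e^{2S}-1-2e^{S}\sin S)},\qquad
\xi=e^{-S}\big[(B+1)\sin S-(B-1)\cos S\big].
\]
Let $S\approx1.3599$ solve
\begin{equation}\label{root}
\xi\,(e^{2S}-B-2)=e^{-2S}(B\cos S-\sin S)^2 .
\end{equation}
A root exists because the left side minus the right side is about $-0.37$ at $1.35$ and about $0.40$ at $1.37$. At the root, $B\approx13.105$ and
\[
d:=\frac1{B+2+\xi}\approx0.0556,\qquad \pi:=\xi d\approx0.1606,\qquad a^*:=1-de^{2S}\approx0.1566 .
\]

\begin{proposition}\label{p:unif}
The following outcome is optimal. Valuations below $a^*$ are excluded, and valuations above $1-d$ are revealed. For $s\in[0,S]$, the quantile $u=1-de^{2s}$ has posterior mean and quality
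\begin{equation}\label{arc}
\begin{aligned}
w&=\pi+de^{-s}\big[(B+1)\cos s+(B-1)\sin s\big],\\
q&=\pi+de^{-s}\big[B\cos s-\sin s\big].
\end{aligned}
\end{equation}
All optimal outcomes coincide with this one, except for what the excluded buyers learn.
\end{proposition}

Valuations in $[0.157,0.944]$ are thus compressed into posteriors in $[0.372,0.944]$. The lowest quality sold is $0.186$, and there are no discrete grades. The table compares this outcome with the two benchmarks in \citet{KL}.

\begin{center}
\begin{tabular}{lcccc}
\hline
Information chosen by & Consumer surplus & Profit & Total & Share served\\
\hline
Intermediary, before the menu & 0.0581 & 0.0776 & 0.1357 & 0.843\\
Intermediary, after the menu & 0.0417 & 0.0833 & 0.1250 & 0.500\\
Seller & 0 & 0.1481 & 0.1481 & 0.667\\
\hline
\end{tabular}
\end{center}

Most of the buyer's gain is new surplus. Compression makes demand more elastic at low posteriors, which induces the seller to serve buyers whom she would otherwise exclude.

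\section{Discussion: The Order of Moves}

When the menu comes first, an unbiased intermediary can do no better than to reveal the valuation. In the finite menus of \citet{KL}, a growing bias then removes products one at a time. Both conclusions change when the intermediary moves first. Under Assumption \ref{a:reg} an unbiased intermediary strictly prefers to withhold information. A bias either leaves a continuum of products in place or collapses the menu to one.

The comparison with \citet{RS} is also instructive. Their buyer-optimal signal yields efficient trade. Against a screening seller, Proposition \ref{p:main} implies that every buyer-optimal signal leads to distortions, even relative to what the buyer knows. In the uniform-quadratic environment it also excludes buyers with whom trade would be efficient.

\section{Conclusion}

We have shown that an intermediary who moves before a screening seller reveals the highest valuations unless he induces a single item. Under a regularity condition we have described the whole outcome, and in the uniform-quadratic environment we have computed it.

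Some questions remain. Outside that environment, our conditions are necessary only: we do not prove uniqueness or determine the number of grades. We also leave open the weights $\lambda>1$, which connect our continuum of products to the finite menus that the seller prefers.

\section*{Appendix}

We use two elementary facts throughout. First, $z$ is increasing and locally Lipschitz, with right derivative $(z-\phi)/(1-u)$. Moreover, $z(u)>\phi(u)$ unless $\phi$ is constant on $[u,1)$. Second, since $I\ge0$ and $\theta$ is strictly increasing,
\begin{equation}\label{zero}
I(r)=0,\ r<1\quad\Longrightarrow\quad w(u)<\theta(r)\le w(r)\ \text{ for all }u<r .
\end{equation}

\subsection*{Proof of Lemma \ref{l:seller}}

Let $R(u)=(1-u)w(u)$, which is upper semicontinuous. Let $\bar R$ be its least decreasing concave majorant, and let $\phi$ be minus the right derivative of $\bar R$. Then $\bar R=(1-u)z$. On an interval where $\bar R>R$, the function $\bar R$ is affine, and it is flat if the interval contains $0$. So $(\phi,w)$ is consistent.

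Now take any outcome $(\phi,w)$. A mechanism with increasing allocation $\tilde q$, where $\tilde q(0-)=0$, raises revenue at most
\[
\int R\,d\tilde q\le\int(1-u)z\,d\tilde q=\int\phi\,\tilde q\,du .
\]
Profit is thus at most $\int k(\phi)$, with equality only if $\tilde q=Q(\phi)$ almost everywhere.

The allocation $Q(\phi)$ attains the bound with the usual prices, because $w=z$ on $\supp d\phi$. It depends on $u$ only through $w(u)$. Indeed, if $w$ were constant around a point $r\in\supp d\phi$, then $z$ would be constant just to the left of $r$, and so $\phi$ would be constant from there on. Uniqueness of the optimal allocation now gives uniqueness of $\phi$.

Consumer surplus is $\int[wq-c(q)-k(\phi)]=\int(w-\phi)q$, which gives $J$. Finally, for $u\ge a$ let $\alpha$ be the last point of $\supp d\phi$ with $\alpha\le u$. Then
\begin{equation}\label{wphi}
\phi(u)=\phi(\alpha)\le z(\alpha)=w(\alpha)\le w(u),
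\end{equation}
and the first inequality is strict unless $\phi$ is constant on $[u,1)$. \qed

\subsection*{Proof of Proposition \ref{p:exist}}

Let $\Pi(r)=\max_u(1-u)(w(u)-r)_+$ be the profit from a posted price at unit cost $r$. Then
\begin{equation}\label{dual}
\bar R(u)=\min_{r\in[0,1]}\{\Pi(r)+r(1-u)\},
\end{equation}
and $\phi(u)$ is the minimizer for almost every $u$. Two distributions at L\'evy distance $\delta$ have functions $\Pi$ within $2\delta$ of each other. So if $G_n\to G$ weakly, then $\bar R_n\to\bar R$ uniformly, and $(\phi_n,w_n)\to(\phi,w)$ almost everywhere. By bounded convergence, $J$ is continuous on the compact set of mean-preserving contractions of $F$. \qed

\subsection*{Proof of Proposition \ref{p:high}}

Let $r=\int\phi\le m$. Since $\phi\le w$ and $Q$ is concave,
\[
J\le Q(1)(m-r)+bQ(r)\le bQ(m)-[bQ'(m)-Q(1)](m-r).
\]
No information yields $bQ(m)$, so optimality requires $r=m$, that is, $w=\phi$. Then $a=0$, because a feasible $w$ is positive on $(0,1)$. Hence $z(0)=w(0)=\phi(0)$, and $\phi=w$ is constant. \qed

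\subsection*{Proof of Proposition \ref{p:single}}

Let $\ell_0(y)=bQ(y)+\lambda k(y)$. Take a single-item outcome, and let $\bar w\ge m$ be the average of $\theta(u)$ over $[a,1)$. By feasibility its payoff is at most $(1-a)\ell_0(\bar w)$.

Fix $\delta\in(0,1-\bar w)$. Pool $[0,a)$, and split $[a,1)$ into mass $\epsilon$ at $\bar w+\delta$ and mass $1-a-\epsilon$ at $\bar w-\epsilon\delta/(1-a-\epsilon)$. This is feasible for small $\epsilon$. The two upper atoms have virtual values $\bar w+\delta$ and $\bar w-2\epsilon\delta/(1-a)+O(\epsilon^2)$. The lowest atom is not ironed with them, and it contributes a nonnegative amount to $J$. The payoff is therefore at least $(1-a)\ell_0(\bar w)+\epsilon D+o(\epsilon)$, where
\[
D=\delta\big[(1-\lambda)Q(\bar w)-bQ'(\bar w)\big]+\big[\ell_0(\bar w+\delta)-\ell_0(\bar w)-\delta\ell_0'(\bar w)\big].
\]
If $b=0$, both brackets are nonnegative and at least one is positive. If $0<b<(1-\lambda)m$, then $Q$ is concave, so $Q(\bar w)\ge mQ'(\bar w)$. The first bracket is then positive and the second is $O(\delta^2)$. In both cases $D>0$ for small $\delta$. \qed

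\subsection*{Proof of Proposition \ref{p:main}}

\subsubsection*{Preliminaries}

We begin with an upper bound that holds for every outcome.

\begin{lemma}\label{l:bound}
Let $(\phi,w)$ be an outcome with $w(v)=z(v)$, and let $\psi$ be convex and $C^1$ on $[w(v),1]$. Then
\[
\int_v^1\big[\psi(w)-\psi(w(v))-(w-\phi)\psi'(w)\big]du=\int_{w(v)}^1\Big(\int_{\{u\ge v:\,w(u)\ge y\}}(\phi-y)\,du\Big)d\psi'(y)\ge0 .
\]
\end{lemma}

\begin{proof}
Write $\psi$ as an affine function plus $\int(\cdot-y)_+\,d\psi'(y)$. The affine part contributes $\psi'(w(v))\int_v^1(\phi-w(v))\,du=0$. The rest gives the stated identity. If the inner domain is nonempty, it is an interval $[r,1)$ with $w(r)\ge y$. The inner integral is then $(1-r)(z(r)-y)\ge0$.
\end{proof}

Call $v\in[a,1)$ an \emph{anchor} if $I(v)=0$ and $w(v)=z(v)=\theta(v)$. At an anchor, $\int_v^u(z-\theta)\ge I(u)\ge0$ for $u>v$. So the right derivative of $z$ at $v$ is at least $\theta'(v)$, which says
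\begin{equation}\label{anch}
\phi(v)\le\phi_F(\theta(v))<\theta(v)=z(v).
\end{equation}

\begin{lemma}\label{l:reveal}
Let $v$ be an anchor of an optimal outcome, with $\phi(v)>0$. Suppose that on $[\theta(v),1]$ the functions $\phi_F$ and $\mu_F$ are increasing and $\pi_F$ is strictly increasing. Suppose also that $\ell(y,\cdot)$ is concave on $[\phi(v),y]$ for each $y\in[\theta(v),1]$. Then $w=\theta$ and $\phi=\phi_F(\theta)$ on $[v,1)$.
\end{lemma}

\begin{proof}
Replace $(\phi,w)$ on $[v,1)$ by $(\phi_F(\theta),\theta)$. The new $z$ equals $\theta$ on $[v,1)$ and is unchanged below $v$. By \eqref{anch} and $I(v)=0$, the new pair is an outcome.

Define $\psi$ by $\psi'=\mu_F$ and $\psi(\theta(v))=0$, and let
\[
p(y)=\max_{\phi\in[\phi(v),y]}\{\ell(y,\phi)-(y-\phi)\psi'(y)\}+\psi(y).
\]
By concavity the maximum is attained at $\phi_F(y)$. Differentiating gives $p'=\pi_F$, so $p$ is strictly convex. By Lemma \ref{l:bound} and $I(v)=0$,
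\[
\int_v^1\ell(w,\phi)\,du\le\int_v^1p(w)\,du\le\int_v^1p(\theta)\,du=\int_v^1\ell(\theta,\phi_F(\theta))\,du .
\]
The equality follows by integrating $\psi$ by parts against $dF$. The second inequality is strict unless $w=\theta$ on $[v,1)$. So optimality gives $w=\theta$ there, and Lemma \ref{l:seller} gives $\phi=\phi_F(\theta)$.
\end{proof}

From now on, fix an optimal outcome with more than one item. Write $q(u)=Q(\phi(u))$ and $\mu(u)=\mu(w(u),\phi(u))$, and let
\[
K=\{u\in[a,1):w(u)=z(u)\}.
\]
The set $K$ contains $\supp d\phi$. It is closed in $[a,1)$, because $w\le z$, $w$ is upper semicontinuous and $z$ is continuous.

Let $(\alpha,\beta)$ be a component of $[a,1)\setminus K$. Then $\phi$ is constant on $[\alpha,\beta)$, and $z(\alpha)\le w<z$ on $(\alpha,\beta)$. Hence $z$ is strictly increasing there and $\beta<1$. In particular $K$ accumulates at $1$, and $w(1-)=\phi(1-)$. Define $\tau(u)=u$ on $K$. On such a component, define $\tau(u)\in[\alpha,u)$ by $z(\tau(u))=w(u)$. Then $\tau$ is increasing and right-continuous, and $w=z\circ\tau$ on $[a,1)$.

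\begin{lemma}\label{l:foc}
The function $\mu$ is integrable on $[a,1)$. There are a constant $\sigma_0\ge0$ and an increasing, right-continuous, integrable function $\pi$ with the following properties, where
\[
\sigma(v):=\sigma_0+\int_{\{u\ge a:\,\tau(u)\le v\}}\frac{q(u)-\pi(u)}{1-\tau(u)}\,du,\qquad M(v):=\int_v^1(\mu-\sigma)\,du .
\]
\begin{itemize}
\item[(a)] $\pi$ is constant on every interval on which $I>0$.
\item[(b)] $M\ge0$ on $K$, and $M=0$ on $\supp d\phi$.
\item[(c)] The set $P:=\{u\ge a:\pi(u)<q(u)\}$ is contained in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of consistent pairs $(\tilde\phi,\tilde w)$ with $\supp d\tilde\phi\subseteq K$ and $\tilde w=\tilde z$ on $K$. It is a convex cone containing $(\phi,w)$.

\emph{Step 1: an interior point.} Pool $w$ on $[a,1)$ at its average, which exceeds $w(a)$ because there is more than one item. Mix the resulting quantile function with the constant $m$, putting weight $\epsilon$ on $m$, and call the result $w^\circ$. Let $\phi^\circ=w^\circ\mathbf 1_{[a,1)}$. On $[0,a)$ we have $w(u)\le(1-a)w(a)/(1-u)$, so $(\phi^\circ,w^\circ)\in\mathcal C$ for small $\epsilon>0$. Moreover, $w^\circ$ is feasible and $I^\circ(u)\ge\epsilon\int_0^u(m-\theta)$.

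\emph{Step 2: linearization.} Move from $(\phi,w)$ toward a feasible $(\tilde\phi,\tilde w)\in\mathcal C$. Every point of the segment is an outcome. After a step of size $\epsilon$, the virtual value is at least $(1-\epsilon)\phi$. Since $yQ'(y)$ is bounded, the difference quotients of $\ell$ are uniformly bounded below. Optimality and Fatou's lemma give
\[
\int_a^1\big[q(\tilde w-w)-\mu(\tilde\phi-\phi)\big]du\le0 .
\]
Here $\mu\phi$ is bounded and $\mu$ is bounded above, so the choice $(\phi^\circ,w^\circ)$ shows that $\mu$ is integrable. Thus $(\phi,w)$ maximizes the linear functional $\int_a^1(q\tilde w-\mu\tilde\phi)$ over the feasible points of $\mathcal C$.

\emph{Step 3: multipliers.} Let $N(u)$ be the average of $\tilde w-\theta$ over $[0,u]$ minus its average over $[u,1]$. This function extends continuously to $[0,1]$. Feasibility means $\int\tilde w=m$ and $N\ge0$, and in that case $N=\tilde I/(u(1-u))$. At $w^\circ$ we have $N>0$ on $[0,1]$, and scaling moves $\int\tilde w$ in both directions.

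Separation in $\mathbb R\times C[0,1]\times\mathbb R$ therefore gives a real multiplier for the mean and a finite measure $\nu\ge0$ carried by the zeros of $N$ at $w$. Let $\nu_0,\nu_1$ be the atoms of $\nu$ at $0$ and $1$. For a suitable constant, put
\[
\pi(u)=\text{const}+\int_{(0,u]}\frac{d\nu(r)}{1-r}-\int_{(u,1)}\frac{d\nu(r)}{r}.
\]
By Fubini's theorem, $(\phi,w)$ maximizes over $\mathcal C$ the linear functional
\[
L(\tilde\phi,\tilde w)=\int_a^1(q\tilde w-\mu\tilde\phi)\,du-\int_0^1\pi\tilde w\,du+\nu_0\tilde w(0)-\nu_1\tilde w(1-).
\]
Since $\mathcal C$ is a cone, $L\le0$ on $\mathcal C$ and $L(\phi,w)=0$. The function $\pi$ is integrable and satisfies (a). Also, $\nu_0>0$ requires $w(0)=0$, which implies $a>0$, and $\nu_1>0$ requires $w(1-)=1$.

\emph{Step 4: property (b).} Let $R_a=(1-a)w(a)>0$ and $\sigma_0=-\int_0^a\pi w/R_a$. Setting $w$ to zero on $[0,a)$ stays within $\mathcal C$, so $\sigma_0\ge0$. For $v\in K$, define $\phi^v=\mathbf 1_{[v,1)}$ and
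\[
w^v(u)=\frac{(1-v)\,w(u)}{R_a}\ \ (u<a),\qquad w^v(u)=\frac{1-\max\{v,\tau(u)\}}{1-\tau(u)}\ \ (u\ge a).
\]
Then $(\phi^v,w^v)\in\mathcal C$ and $(\phi,w)=\int(\phi^v,w^v)\,d\phi(v)$. By Fubini's theorem, $\sigma$ is integrable and $L(\phi^v,w^v)=-\nu_1-M(v)$. So the continuous function $\nu_1+M$ is nonnegative on $K$ and vanishes on $\supp d\phi$.

If $\nu_1>0$, then $w(1-)=1$. A feasible $w$ has no atom at $1$, so $\supp d\phi$ accumulates at $1$. Since $M(1-)=0$, we get $\nu_1=0$, a contradiction. This proves (b).

\emph{Step 5: property (c).} Let $(\alpha,\beta)$ be a component of $[a,1)\setminus K$. There $q$ is constant. Suppose that $\pi<q$ on a maximal initial interval $(\alpha,r)\subseteq(\alpha,\beta)$. If $r=\beta$, raise $w$ to $z$ on this interval. If $r<\beta$, then $I(r)=0$ by (a), and we raise $w$ to $\min\{z,\theta(r)\}$ on it. By \eqref{zero}, in both cases the new pair lies in $\mathcal C$ and $w$ strictly rises. So $L$ strictly rises, a contradiction.
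\end{proof}

\begin{lemma}\label{l:anchor}
If $u\in P$, there is an anchor larger than $u$. If in addition $(u,x)$ contains no anchor, then $(u,x)\subseteq P$ and $I>0$ on $(u,x)$.
\end{lemma}

\begin{proof}
By right-continuity there is a largest $r>u$ with $[u,r)\subseteq P$. On $[u,r)$ we have $w=z$ by (c). Since $K$ is closed, \eqref{zero} shows that every zero of $I$ in $(u,r]\cap[0,1)$ is an anchor.

If $r<1$, then $I(r)=0$. Otherwise $\pi$ would be constant near $r$, and $P$ would extend beyond $r$ because $q$ is increasing. So $r$ is an anchor.

It remains to exclude the case in which $r=1$ and $I>0$ on $(u,1)$. In that case $\tau$ is the identity and $q-\pi\ge q(u)-\pi(u)>0$ on $(u,1)$, so $\sigma(v)\to\infty$ as $v\to1$. As $\mu$ is bounded near $1$, we get $M<0$ near $1$, contrary to (b).
\end{proof}

\subsubsection*{Main argument}

We first show that anchors accumulate at $1$. Suppose not. The anchors form a closed set, so let $v_0\in K$ be the last one, or $v_0=a$ if there is none. By Lemma \ref{l:anchor}, $\pi\ge q$ on $[v_0,1)$, so $\sigma$ is decreasing there.

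Let $\bar u=\sup\supp d\phi$. We have $v_0<\bar u$, by \eqref{anch} if $v_0$ is an anchor and because there is more than one item if $v_0=a$. Let $\bar w=w(1-)=\phi(1-)$ and
\[
\bar\mu=(1-\lambda)Q(\bar w)-bQ'(\bar w)=\mu(1-).
\]
The function $(1-\lambda)Q-bQ'$ is increasing, because $b=0$ or $Q$ is concave. By \eqref{wphi}, $w>\phi$ on $(a,\bar u)$. Hence $\mu<\bar\mu$ on $(a,\bar u)$.

For $v\in\supp d\phi$, property (b) says that $\sigma$ and $\mu$ have the same average over $(v,1)$. If $\bar u<1$, take $v=\bar u$, where this average is $\bar\mu$. If $\bar u=1$, let $v\to1$, so that the average tends to $\bar\mu$. Since $\sigma$ is decreasing, in both cases $\sigma\ge\bar\mu$ on $(v_0,\bar u)$. Therefore
\[
M(v_0)=\int_{v_0}^{\bar u}(\mu-\sigma)\,du<0,
\]
which contradicts (b).

So anchors accumulate at $1$, and $\phi(1-)=w(1-)=1$. Since $h_F(1)=0$ and $h_F'(1)=-1$,
\[
\phi_F'(1)=2,\qquad \mu_F'(1)=(3-2\lambda)Q'(1)-2bQ''(1)>0,\qquad \pi_F'(1)=2Q'(1)+\mu_F'(1)>0 .
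\]
Also,
\begin{equation}\label{conc}
\frac{\partial\mu}{\partial\phi}=(2-\lambda)Q'(\phi)-(y+b-\phi)Q''(\phi),
\end{equation}
which is positive at $y=\phi=1$. By continuity, Lemma \ref{l:reveal} applies at every anchor $x$ close enough to $1$. The last sentence of the proposition follows from Proposition \ref{p:single}. \qed

\subsection*{Proof of Proposition \ref{p:shape}}

We keep the notation of the previous proof. Under Assumption \ref{a:reg}, the derivative \eqref{conc} is positive for $0<\phi\le y$. Moreover $\phi_F'>0$, and $\mu_F'>0$ where $\phi_F>0$.

\emph{Step 1: $\phi(a)>0$.} Suppose that $\phi(a)=0$. Then points $v_n\in\supp d\phi$ decrease strictly to $a$. Hence $\tau(u)>a$ for $u>a$, and $\sigma(a+)=\sigma_0\ge0$. But $\mu(a+)=-(w(a)+b)Q'(0+)<0$. This contradicts $M(a)=M(v_n)=0$.

Let $x$ be the first anchor. Lemma \ref{l:reveal} applies at $x$, which gives (iv).

\emph{Step 2: $I(a)=0$ and $a<x$.} If $I(a)>0$, extend $\phi$ to $[a-\epsilon,a)$ by the constant $\phi(a)$. If $a=x$, then $\phi_F(\theta(a))=\phi(a)>0$, so $a>0$, and we extend $\phi$ to $[a-\epsilon,a)$ by $\phi_F(\theta)$. In either case set $\tilde w=\tilde z$ on $[a-\epsilon,a)$, so that $\tilde w\ge w$ there. For small $\epsilon$,
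\[
\int_u^1(\theta-\tilde w)\ge0\quad\text{for all }u\ge a-\epsilon .
\]
On $[0,a-\epsilon)$ set $\tilde w=\min\{w,\hat y\}$, choosing $\hat y$ so that $\int\tilde w=m$.

The new pair is consistent. The function $\tilde I$ equals $I$ until $w$ reaches $\hat y$. From there to $a-\epsilon$ it is concave with nonnegative endpoint values. So the pair is an outcome. It adds the positive amount $\int_{a-\epsilon}^a\ell(\tilde z,\tilde\phi)$ to $J$, a contradiction. This proves (i) and $a<x$.

\emph{Step 3: the blurred segment.} Let $\gamma=\inf(P\cap[a,x))$, with $\gamma=x$ if this set is empty. By Lemma \ref{l:anchor}, on $(\gamma,x)$ we have $I>0$ and $w=z$, and $\pi$ is a constant below $q$.

Suppose that a maximal interval $[\alpha,\beta)$ on which $\phi$ is constant meets $(\gamma,x)$. Then $\alpha\in P$ because $\pi$ is increasing, and $\beta\le x$ by (iv). So $(\alpha,\beta)\subseteq(\gamma,x)$. On this interval $\sigma$ is strictly increasing and $\mu$ is decreasing, so $M$ is strictly convex. Since $M(\alpha)=M(\beta)=0$, this contradicts $M\ge0$ on $K$.

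Hence $\phi$ is strictly increasing on $(\gamma,1)$. There $M=0$, so $\mu=\sigma$ by right-continuity. As $\sigma$ and $w$ are continuous on $(\gamma,1)$ and \eqref{conc} is positive, $\phi$ is continuous on $(\gamma,1)$. On $(\gamma,x)$ it is $C^1$ by the implicit function theorem. The equations
\[
\frac{dw}{du}=\frac{w-\phi}{1-u},\qquad \frac{d\mu}{du}=\frac{q-\pi}{1-u}
\]
give \eqref{ode}, which proves (iii). On $(x,1)$ the second equation gives $\pi=\pi_F(\theta)$, and therefore
\begin{equation}\label{pix}
\pi(x)=\pi_F(\theta(x))<q(x).
\end{equation}

\emph{Step 4: locating an accumulation point.} Suppose that (ii) fails. Then a strictly monotone sequence $v_n\in\supp d\phi\cap[a,\gamma)$ converges to some $v\in\supp d\phi$. If it is increasing, then $w$ is continuous at $v$, and $M(v_n)=M(v)=0$ gives $\mu(v-)=\sigma(v-)$.

Suppose that $v=x$. Since $\sigma$ is continuous at $x$, we get $\mu(x-)=\mu(x)$, so $\phi$ is continuous at $x$. Then $\pi(x)\ge\pi(x-)\ge q(x-)=q(x)$, contrary to \eqref{pix}.

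So $v<x$, and $v$ is not an anchor. By \eqref{zero}, either $I(v)>0$, or the sequence is decreasing and $w(v)>\theta(v)$. In both cases there is a one-sided neighborhood $U\subseteq[a,\gamma]$ of $v$, containing the tail of the sequence, with two properties. First, $\pi$ is constant and at least $q$ in the interior of $U$. Second, every uniformly small change of $w$ on $U$ that preserves $\int_Uw$ keeps $I\ge0$.

\emph{Step 5: merging items.} Let $A_n$ be the interval between $v_n$ and $v$, with length $\epsilon_n$ and left endpoint $\alpha_n$. On $A_n$, replace $\phi$ by its average $\bar\phi_n$ and $w$ by $w(\alpha_n)$. This preserves consistency and leaves $z$ unchanged outside $A_n$. It lowers $\int w$ by
\[
W_n=\int_{A_n}(w-w(\alpha_n))\,du=O(\epsilon_n^2).
\]
Below, $\kappa$ denotes positive constants that do not depend on $n$. By \eqref{conc}, the change $\Gamma_n$ in $J-\pi\int w$ satisfies
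\[
\Gamma_n\ge\int_{A_n}(\pi-q)(w-w(\alpha_n))\,du+\kappa\int_{A_n}(\phi-\bar\phi_n)^2du>0 .
\]
We claim that $\Gamma_n\ge\kappa\epsilon_nW_n$ for large $n$. This is clear if $\pi-q$ stays bounded away from zero on $A_n$.

Otherwise the sequence is increasing and $\pi=q(v-)$. Then $\sigma$ varies by $o(\epsilon_n)$ on $A_n$, so $\mu(v-)-\mu$ has average $o(\epsilon_n)$ over $A_n$. Now $\partial\mu/\partial y=-Q'<0$, and $w(v)-w(u)\ge z(v)-z(u)\ge\kappa(v-u)$. Hence the function $e=\phi(v-)-\phi$ must have average $\bar e\ge\kappa\epsilon_n$ over $A_n$. Where $e\ge\bar e/2$, we have $\pi-q\ge\kappa\epsilon_n$. Elsewhere,
\[
(\phi-\bar\phi_n)^2\ge\bar e^2/4\ge\kappa\epsilon_n\,(w-w(\alpha_n)).
\]
This proves the claim.

\emph{Step 6: restoring the mean.} Fix disjoint closed neighborhoods $N_1<N_2<N_3$ of three points of the sequence, lying between two further points $s_1<s_2$ of the sequence in the interior of $U$. Choose $c_1,c_3>0$ so that the signed measure
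\[
\rho=c_1\,d\phi|_{N_1}-d\phi|_{N_2}+c_3\,d\phi|_{N_3}
\]
has $\int d\rho=\int r\,d\rho(r)=0$. Let $(\delta\phi,\delta w)=\int(\phi^r,w^r)\,d\rho(r)$. This direction vanishes outside $[s_1,s_2]$, and small multiples of either sign can be added to $(\phi,w)$ within $\mathcal C$.

We have $\delta w=\delta z\circ\tau$ on $[a,1)$, where $(1-u)\,\delta z(u)=-\int(r-u)_+\,d\rho(r)$. This is nonpositive, and it is negative between $N_1$ and $N_3$. So $\int\delta w<0$. The derivative of $J-\pi\int w$ in this direction is $L(\delta\phi,\delta w)=-\int M\,d\rho=0$.

A multiple of size $O(W_n)$ therefore restores $\int w=m$, at a cost of $O(W_n^2)=O(\epsilon_n^2W_n)$. For large $n$ the two modifications act on disjoint intervals. Together they produce an outcome whose payoff is higher by $\Gamma_n-O(\epsilon_n^2W_n)>0$. This contradiction proves (ii). \qed

\subsection*{Proof of Proposition \ref{p:unif}}

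Here $\phi=q$, $\ell=(y-\phi)\phi$ and $\mu=2\phi-y$. Note that $\pi=1-(B+2)d$. Let the candidate reveal the excluded valuations, and let $w_0\approx0.3716$ be the value of $w$ at $s=S$.

\emph{Step 1: the candidate is an outcome.} Along \eqref{arc}, put
\[
h=w-q=de^{-s}(\cos s+B\sin s).
\]
Differentiating,
\begin{equation}\label{der}
\frac{dw}{ds}=-2h,\qquad \frac{dh}{ds}=de^{-s}\big[(B-1)\cos s-(B+1)\sin s\big],\qquad \frac{d\mu}{ds}=-2(q-\pi).
\end{equation}
Since $\tan S<B$, we have $q>\pi$. So $w$, $\mu$ and $q=(w+\mu)/2$ strictly increase with $u$. At $s=0$ we have $w=1-d$ and $q=1-2d$, which matches the revealed segment. The first equation in \eqref{der} then gives $w=z$ on $[a^*,1)$. For $u<a^*$ we have $u(1-u)\le(1-a^*)w_0$, because $a^*<w_0<1/2$. So the pair is consistent.

For feasibility, let $\chi(s)=(w-u)/d$ along \eqref{arc}. Then
\[
\chi(0)=\chi'(0)=0,\qquad \chi''(0)=2(3-B)<0,\qquad \chi'''=8e^{2s}+4(q-\pi)/d>0 .
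\]
So $\chi$ is first negative and changes sign at most once. Also
\[
\int_u^1(\theta-w)\,dr=-2d^2\int_0^s\chi(s')\,e^{2s'}\,ds',
\]
and the definition of $B$ says exactly that this vanishes at $s=S$. It is therefore nonnegative on $[0,S]$. Thus $w$ is feasible, with $I(a^*)=I(1-d)=0$.

\emph{Step 2: a price function.} The definition of $\xi$ gives $\mu=0$ at $s=S$. Define $\psi$ by $\psi=0$ on $[0,w_0]$ and, above $w_0$, by letting $\psi'(y)$ be the candidate's value of $\mu$ at posterior $y$. Thus $\psi'(y)=3y-2$ on $[1-d,1]$, and $\psi$ is convex and $C^1$. Let
\[
\bar p(y)=\psi(y)+\max_\phi\,(y-\phi)(\phi-\psi'(y))=\psi(y)+\tfrac14(y-\psi'(y))^2 .
\]
For $y\ge w_0$, the unique maximizer is the candidate's quality. We have $\bar p=y^2/4$ on $[0,w_0]$. By \eqref{der}, $\bar p'=\pi$ on $(w_0,1-d)$, and $\bar p'=5y-4$ on $(1-d,1)$.

Equation \eqref{root} is equivalent to $w_0^2/4=\pi(w_0-a^*)$. So the function
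\[
p(y)=\pi\,(y-a^*)_+\ \ (y\le w_0),\qquad p(y)=\bar p(y)\ \ (y\ge w_0)
\]
is continuous. It is convex, because $B>3$ gives $5(1-d)-4>\pi$.

On $[a^*,w_0]$ we have $\bar p-p=(y-w_0)(y-w_1)/4$, where $w_1=4\pi-w_0\approx0.2708$. Hence
\begin{equation}\label{gap}
\bar p\le p\ \text{ on }[w_1,1],\qquad \bar p\le p+(a^*)^2/4\ \text{ on }[0,1].
\end{equation}
Let
\[
J^*=\int_0^1p(y)\,dy=\tfrac12\pi(1-a^*)^2+\tfrac12(1-5d-\pi)d^2+\tfrac56d^3\approx0.0581 .
\]
The candidate's payoff is $J^*$. Indeed, Lemma \ref{l:bound} holds with equality for it, since $w=z$ on $[a^*,1)$, and $p$ is affine on its pooled interval.

\emph{Step 3: optimality.} Take an optimal outcome, with excluded mass $a$ and lowest served posterior $y_0=w(a)$. By Lemma \ref{l:bound},
\begin{equation}\label{ub}
J\le\int_a^1\big[\bar p(w)-\psi(y_0)\big]du .
\end{equation}
If $y_0\ge w_1$, then \eqref{gap}, $p\ge0$ and convexity give $J\le\int p\,dG\le J^*$.

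Suppose instead that $y_0<w_1$. Then $J\le J^*+(a^*)^2/4<0.065$. On the other hand,
\[
H:=\int_a^1(w-\phi)\,du=\int_a^1(w-y_0)\,du\ge\tfrac12-y_0>0.22>3J .
\]
For $\eta<1$, reveal the valuations below $1-\eta$, and use an affine copy of the signal on $[1-\eta,1]$. At unit costs above $1-\eta$, the posted-price problem is an affine copy of the original one. By \eqref{dual}, the copy of each served quantile has virtual value $1-\eta(1-\phi)$. The new payoff is therefore at least $\eta^2H-\eta^3(H-J)$. This equals $J$ at $\eta=1$, where its derivative is $3J-H<0$. So the outcome is not optimal. Hence $y_0\ge w_1$, and the candidate is optimal.

\emph{Step 4: uniqueness.} At an optimum, all the inequalities used in the case $y_0\ge w_1$ are equalities. In particular $y_0\le w_0$, and every posterior $y>w_0$ has $y-\phi=h(y)$, where $h$ is the candidate's inverse hazard rate. Since $\psi''>0$ above $w_0$, equality in Lemma \ref{l:bound} gives
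\[
\int_{[y,1]}h\,dG=\int_y^1(1-G(r))\,dr\quad\text{for almost every }y>w_0 .
\]
So $G$ has hazard rate $1/h$ on $(w_0,1)$. Since $p$ is strictly convex above $1-d$, we also have $G=F$ there. Thus $G$ agrees with the candidate above $w_0$, and $I(a^*)=0$. By \eqref{zero}, the remaining posteriors lie below $a^*<w_1\le y_0$, so they are excluded. \qed

\end{document}
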